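\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\bk}{\mathbf k}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\capp}{{\sqcap}}
\newcommand{\cupp}{{\sqcup}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[A positive formula for the cube and octahedron recurrences]{A positive formula for the cube and octahedron recurrences in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Henriques solved the bounded octahedron recurrence by a sum over matchings, deduced its periodicity, and conjectured a similar formula for the bounded cube recurrence. Both are three-dimensional pieces of one recurrence on the subsets of $\{1,\dots,n\}$. We give a non-recursive, subtraction-free formula for every value of that recurrence, in terms of the values on any rhombus tiling. It shows that the Laurent polynomials of the multidimensional cube recurrence have positive coefficients. We then prove Henriques' conjectured grove formula.
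\end{abstract}

\maketitle

\section{Introduction}

This paper is about functions $f$ on the subsets of $[n]=\{1,\dots,n\}$ which satisfy
\begin{equation}\label{rec}
f(Jb)f(Jac)=f(Ja)f(Jbc)+f(Jc)f(Jab)+q\,f(J)f(Jabc)
\end{equation}
whenever $a<b<c$ lie outside $J$. Here $Jac$ stands for $J\cup\{a,c\}$. For $q=1$ this is the \emph{multidimensional cube recurrence} of Henriques and Speyer \cite{HS}, and for $q=0$ it is a multidimensional form of the octahedron recurrence. The initial data live on the vertices of a rhombus tiling of a $2n$-gon.

In three dimensions, Speyer \cite{Sp} solved the octahedron recurrence by a sum over matchings, and Carroll and Speyer \cite{CS} solved the cube recurrence by a sum over groves. Henriques \cite{He} extended Speyer's formula to a box with reflecting walls and deduced that the recurrence in the box is periodic. He conjectured that the cube recurrence in a triangular prism has a grove formula, and is therefore periodic too. Galashin \cite{Ga} proved the periodicity, with boundary values equal to $1$, by reducing it to \cite{HS}.

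Both bounded recurrences are restrictions of (\ref{rec}) to subsets made of very few intervals. For arbitrary subsets, Henriques and Speyer proved that the values are Laurent polynomials in the initial data. Our main result, Theorem \ref{main}, is a formula for these polynomials. Each coefficient is the dimension of a weight space, divided by factorials, in a module over the affine periplectic Brauer category. The module depends on the subset but not on the tiling. In particular:

\begin{Theorem}\label{pos}
For every tiling $T$ and every $I\subset[n]$, the value $f(I)$ given by \eqref{rec} is a Laurent polynomial in $f|_T$ with coefficients in $\Z_{\ge0}[q]$. The Laurent polynomials of the multidimensional cube recurrence of \cite{HS}, on a box of any dimension and any side lengths, have coefficients in $\Z_{\ge0}$.
\end{Theorem}

For $q=0$, positivity is a case of the theorem of Lee and Schiffler \cite{LS}, and our formula is close to what one gets from the Chamber Ansatz \cite{BFZ} and Ariki's theorem \cite{Ar}. The new case is $q\neq0$, where there is no cluster algebra. There, beyond \cite{CS}, the closest result we know is due to Fei \cite{Fei}. He constructs a theta basis on an open part of the spinor cone, which contains $2n$ particular values up to monomials, and he expands these in one tiling. Theta functions may give another route to Theorem \ref{pos}, but we know of no earlier formula or positivity statement for all $I$ and $T$.

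Our proof follows the plan of the Chamber Ansatz, with the electrical Lie algebra of Lam and Pylyavskyy \cite{LP} in place of the nilpotent one. That this algebra is categorified by the periplectic category is due to Nehme and Stroppel \cite{NS}. Lemmas \ref{ends} and \ref{serre} overlap with their work, and we prove them directly.

For the subsets which occur in the prism we also give a combinatorial formula. This proves Henriques' conjecture (Theorem \ref{prism}), with arbitrary boundary values and over any semifield. Finally, we place the bounded octahedron recurrence inside (\ref{rec}) and recover its periodicity. For that recurrence our formula takes its initial data on tilings, so it does not replace the matching formula of \cite{He} on general sections of the box.

\section{The Multidimensional Recurrence}

We work over a semifield $\F$, as in \cite{He}; examples are $\R_{>0}$ and $(\R,\max,+)$. The parameter $q$ is an element of $\F$, or the symbol $0$, in which case the terms containing $q$ are dropped. An identity between subtraction-free rational expressions which holds in $\R_{>0}$ holds in every semifield \cite[Lemma 2.1.6]{BFZ}.

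Fix $n\ge3$ and generic unit vectors $\xi_1,\dots,\xi_n\in\R^2$ with increasing arguments in $(0,\pi)$. We draw $J\subset[n]$ at the point $\sum_{a\in J}\xi_a$. The convex hull of these points is a $2n$-gon with vertices $B(j)$, $j\in\Z/2n$, where
\[
B(j)=[j],\qquad B(j+n)=[n]\setminus[j]\qquad(0\le j\le n).
\]
A \emph{tiling} $T$ is a decomposition of this polygon into rhombi $(J,Ja,Jab,Jb)$. The distance between two vertices $J,J'$ along the edges of $T$ is $|J\triangle J'|$.

Tilings correspond to reduced words for the longest permutation $w_\circ\in S_n$, up to commutations \cite{El}. Given such a word $(i_1,\dots,i_N)$, with $N=\binom n2$, put $w_r=s_{i_1}\cdots s_{i_r}$. The vertices of $T$ are the sets $w_r[i]$, and the $r$-th rhombus is given by
\[
J_r=w_{r-1}[i_r-1],\qquad a_r=w_{r-1}(i_r)<b_r=w_{r-1}(i_r+1).
\]
A braid move is a \emph{flip}: it retiles a hexagon, exchanging its inner vertex $Jb$ for $Jac$. Any two tilings are related by flips, and every subset is a vertex of some tiling.

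A \emph{state} of $T$ is an $\F$-valued function on its vertices. Every state extends uniquely to a solution of (\ref{rec}), which is computed by flips. For $q=1$ and $\F=\R_{>0}$ this is proved in \cite[\S2]{HS}. The substitution
\begin{equation}\label{scale}
\tilde f(J)=q^{|J|^2/4}f(J)
\end{equation}
reduces any $q>0$ to $q=1$. The case $q=0$ follows by continuity, and other semifields by the principle recalled above.

\section{The formula}

Fix $I\subset[n]$, and record where its intervals end and begin:
\[
A=\{i\in[n]: i\in I,\ i+1\notin I\},\qquad A'=\{i\in[n-1]: i\notin I,\ i+1\in I\}.
\]
We attach to $I$ two polynomials and an integer:
\begin{gather*}
P_I(y)=\prod_{i\in A,\ i<n}(y-i),\qquad P'_I(y)=\prod_{i\in A'}(y-n+i),\\
\ell=\frac12\Big(\sum_{i\in A\cup A'}i(n-i)-|I|(n-|I|)\Big).
\end{gather*}
Let $\omega_i\in\Z^n$ be the indicator vector of $[i]$. We shall use the dominant weights
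\[
\lambda=\sum_{i\in A}\omega_i,\qquad \nu=\sum_{i\in A'}\omega_i,\qquad \lambda'=-w_\circ\nu
\]
of $\mathfrak{gl}_n$. Note that $\lambda-\nu$ is the indicator vector $1_I$. Write $\lambda(i)=\lambda_i-\lambda_{i+1}$. Then $\lambda(i),\lambda'(i)\in\{0,1\}$ are the multiplicities of $i$ as a root of $P_I$ and $P'_I$. Also, $\ell$ is the height of $\lambda+\lambda'-\omega_{|I|}$, that is, the sum of its coefficients on the simple roots.

Let $E_i,F_i$ be the Chevalley generators, $U$ the enveloping algebra generated by the $F_i$, and $V(\lambda)$ the simple module with highest weight vector $v_\lambda$. The \emph{depth} of a vector of weight $\gamma$ in $V(\lambda)$ is the height of $\lambda-\gamma$.

\subsection{The octahedron case}

The terms of the formula which survive at $q=0$ come from the degenerate affine Hecke algebra $H_d$. It is generated by $\C S_d$ and $\C[y_1,\dots,y_d]$, with $y_{j+1}=s_jy_js_j+s_j$ and $s_jy_k=y_ks_j$ for $k\ne j,j+1$.

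A \emph{word} is a finite sequence in $[n-1]$, and $i^k$ denotes $k$ copies of the letter $i$. For a finite-dimensional $H_d$-module $M$ and a word $\bu$ of length $d$, let $\chi_M(\bu)$ be the dimension of the generalized eigenspace of $(y_1,\dots,y_d)$ with eigenvalues $\bu$. By a \emph{simple} $H_d$-module we shall mean one whose eigenvalues all lie in $[n-1]$. We need three facts, due to Ariki, Grojnowski, Vazirani and Kato; see \cite[Chapters 4, 5 and 9]{Kl}.

\begin{itemize}
\item[(H1)] Every $\chi_M$ respects the Serre relations, and so is a linear form on the degree $d$ part of $U$. The characters of the simple modules are a basis of the space of such forms.
\item[(H2)] Let $M$ be simple, and let $k$ be maximal such that $\chi_M$ is non-zero on a word beginning with $i^k$. Then $k$ is the size of the largest Jordan block of $y_1$ with eigenvalue $i$. Moreover $\chi_M(i^k\bu)=k!\,\chi_{M'}(\bu)$ for a simple $H_{d-k}$-module $M'$, and $(i,k,M')$ determines $M$. The same holds for $y_d$ and the ends of words.
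\item[(H3)] There is one simple $H_k$-module with all eigenvalues equal to $i$, and its dimension is $k!$.
\end{itemize}

\begin{Lemma}\label{MI}
There is exactly one simple $H_\ell$-module $M_I$ on which $P_I(y_1)$ and $P'_I(y_\ell)$ vanish. (For $\ell=0$ it is $\C$.)
\end{Lemma}

\begin{proof}
By (H2), the condition says that $\chi_M$ factors through
\[
Q=U\Big/\sum_i\big(F_i^{\lambda(i)+1}U+UF_i^{\lambda'(i)+1}\big).
\]
If a linear combination of simple characters factors through $Q$, then so does each of its terms. Indeed, otherwise take the largest forbidden power $i^k$ that occurs at the beginning (or the end) in some term. Removing it gives, by (H2), a linear relation between distinct simple characters. So the number of modules in question is the dimension of $Q$ in degree $\ell$.

The map $u\mapsto v_\lambda\otimes uv_{\lambda'}$ identifies $Q$ with the quotient of $V(\lambda)\otimes V(\lambda')$ by the images of the $F_i$. Thus $Q$ has one basis vector for each simple summand $V(\gamma)$, in degree equal to the height of $\lambda+\lambda'-\gamma$. Every dominant weight with coordinate sum $|I|$ dominates $\omega_{|I|}$, so this degree is $\ell$ only for $\gamma=\omega_{|I|}$. That summand is the minimal component of \cite{PRV}. Its multiplicity equals that of $V(\lambda)$ in $V(\nu)\otimes\Lambda^{|I|}\C^n$, which is $1$ by Pieri's rule.
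\end{proof}

\subsection{The cube case}\label{cat}

To obtain the remaining terms we allow strings to turn back. Let $\cA$ be the affine periplectic Brauer category, called the affine VW supercategory in \cite{BDE}. It is the $\C$-linear strict monoidal supercategory with objects $0,1,2,\dots$, generated by an even crossing $s:2\to2$, an even dot $y:1\to1$, an odd cap $\capp:2\to0$ and an odd cup $\cupp:0\to2$. Put $e=\cupp\capp$, and let subscripts indicate positions. The relations are
\begin{gather*}
s^2=1,\quad s_1s_2s_1=s_2s_1s_2,\quad s\cupp=-\cupp,\quad s_2(\cupp\otimes1)=s_1(1\otimes\cupp),\\
(\capp\otimes1)(1\otimes\cupp)=-1,\quad (1\otimes\capp)(\cupp\otimes1)=1,\\
y_2=sy_1s+s+e,\quad \capp y_2=\capp(y_1+1).
\end{gather*}
They imply
\begin{equation}\label{slide}
y_2s=sy_1+1+e,\qquad sy_2=y_1s+1-e,\qquad y_2\cupp=(y_1-1)\cupp .
\end{equation}

We use two results of \cite{BDE}; see also \cite{CP}. The first is their Theorem 2. It says that $\Hom(d,d')$ has a basis of Brauer diagrams without loops, with any number of dots at one chosen end of each string (the bottom end for a through string). Moreover, a diagram with $k$ dots is a combination of basis diagrams with at most $k$ dots. In particular $\End(0)=\C$ and $\End(1)=\C[y]$.

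The second is the presentation of $\End(d)$ by generators $s_j,e_j,y_j$, from which its quotient by the ideal generated by the $e_j$ is $H_d$. This ideal contains every morphism that factors through an object smaller than $d$. Indeed, by the first result, such a morphism is a combination of composites which have a cap and a cup, and these can be moved to the first two positions.

An \emph{$\cA$-module} is a linear functor from $\cA$ to vector spaces. Any $H_h$-module $M$ has a smallest extension to an $\cA$-module:
\[
L_M(d)=\big(\Hom(h,d)\otimes_{\End(h)}M\big)\big/\{x:\ \beta x=0\text{ for all }\beta:d\to h\}.
\]
We have $L_M(h)=M$, and $L_M(d)=0$ unless $d\in h+2\Z_{\ge0}$.

Let $L_I$ be the extension of $M_I$. We shall see that each $L_I(d)$ is finite-dimensional. For a word $\bu$ of length $d$, let $\chi_I(\bu)$ be the dimension of the generalized eigenspace of $(y_1,\dots,y_d)$ on $L_I(d)$ with eigenvalues $\bu$.

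Now let $T$ be a tiling with reduced word $(i_1,\dots,i_N)$, and let $f$ be a state. For $\bk\in\Z_{\ge0}^N$, put $|\bk|=\sum k_r$ and
\begin{gather*}
m_I(\bk)=\frac{\chi_I(i_1^{k_1}\cdots i_N^{k_N})}{k_1!\cdots k_N!},\qquad
t_r=\frac{f(J_r)f(J_ra_rb_r)}{f(J_ra_r)f(J_rb_r)},\\
c_I=f(\emptyset)\prod_{i\in A}\frac{f([i])}{f(\emptyset)}\prod_{i\in A'}\frac{f([n]\setminus[i])}{f([n])}.
\end{gather*}
The constant $c_I$ involves only boundary values.

\begin{Theorem}\label{main}
The numbers $m_I(\bk)$ are non-negative integers, and all but finitely many vanish. The solution of \eqref{rec} is given in terms of the state of $T$ by
\begin{equation}\label{formula}
f(I)=c_I\sum_{\bk}m_I(\bk)\,q^{(|\bk|-\ell)/2}\,t_1^{k_1}\cdots t_N^{k_N}.
\end{equation}
\end{Theorem}

Each $t_r$ involves the vertex $J_rb_r$, which does not occur in $t_1,\dots,t_{r-1}$. So the monomials in (\ref{formula}) are distinct, and the $m_I(\bk)$ are exactly the Laurent coefficients.

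\begin{Example}
Let $n=3$ and $I=\{1,3\}$. Then $\ell=1$ and $M_I=\C$, with $y_1=1$. The space $L_I(3)$ is computed in Lemma \ref{serre} and contributes the word $121$. For the reduced word $(1,2,1)$ we get
\[
f(13)=\frac{f(1)f(3)}{f(\emptyset)}\,(t_1+t_3+q\,t_1t_2t_3),
\]
which is (\ref{rec}).
\end{Example}

\begin{proof}[Proof of Theorem \ref{pos}]
The first assertion is immediate from (\ref{formula}). The recurrence of \cite{HS} on $\prod_i\{0,\dots,n_i\}$ imposes (\ref{rec}), with $q=1$, on every three-dimensional unit cube. Cut $[n]$, where $n=\sum n_i$, into consecutive blocks of sizes $n_i$. Send a point $(j_i)$ to the set formed by the first $j_i$ elements of each block. Solutions of (\ref{rec}) then restrict to solutions on the box.

A tiling for the box is given by a reduced word for the permutation which reverses the order of the blocks and preserves the order within each. Extend it to a reduced word for $w_\circ$, give the new vertices the value $1$, and apply (\ref{formula}).
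\end{proof}

\section{Proof of Theorem \ref{main}}

There are three steps. We first show that $L_I$ inherits from $M_I$ the conditions at both ends, and that $\chi_I$ satisfies a deformation of the Serre relations. We deduce that the sum in (\ref{formula}) is the same for all tilings. Lastly, we evaluate it on a tiling which contains $I$.

\subsection{First Step}

\begin{Lemma}\label{ends}
Let $M$ be a finite-dimensional $H_h$-module and $P$ a polynomial. If $P(y_1)$ vanishes on $M$, then it vanishes on $L_M(d)$ for all $d\ge1$. If $P(y_h)$ vanishes on $M$, then $P(y_d)$ vanishes on $L_M(d)$ for all $d\ge 1$. For $h=0$ the conclusions hold for every $P$. Each $L_M(d)$ is finite-dimensional.
\end{Lemma}

\begin{proof}
For the first claim, we must show that $\beta P(y_1)\alpha$ kills $M$ for all diagrams $\alpha:h\to d$ and $\beta:d\to h$. Pull the string carrying $P$ out to the left, using the zigzag relations. Up to sign, our morphism becomes
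\[
\tau_P(D)=(\capp\otimes1_h)(P(y)\otimes D)(\cupp\otimes1_h)
\]
for some $D\in\End(h+1)$. We show that $\tau_P(D)$ kills $M$ for every basis diagram $D$ and every $P$ satisfying the hypothesis.

Dots and permutations on the last $h$ strings, above or below $D$, can be taken out of $\tau_P$. Dots on the first string replace $P$ by a multiple:
\begin{equation}\label{tau}
\tau_P(Dy_1)=\tau_{(y-1)P}(D),\qquad \tau_P(y_1D)=\tau_{(y+1)P}(D).
\end{equation}
So we may assume that $D$ has no dots. If $D$ has a cup or a cap which avoids the first position, then $\tau_P(D)$ factors through $h-2$ and kills $M$. Up to signs and permutations, three cases remain.

Case 1) $D=1$. The left hand sides in (\ref{tau}) agree, so $2\tau_P(1)=0$. This is the only case when $h=0$.

Case 2) $D=e_1$. The zigzag relations give $\tau_P(e_1)=-P(y_1)$.

Case 3) $D=s_1$. It is enough to compute with $h=1$. By (\ref{slide}), (\ref{tau}) and the previous cases,
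\[
y\,\tau_P(s)=\tau_P(y_2s)=\tau_{(y-1)P}(s)-P,\qquad
\tau_P(s)\,y=\tau_P(sy_2)=\tau_{(y+1)P}(s)+P.
\]
These are equal because $\End(1)$ is commutative. Hence $\tau_P(s_1)=-P(y_1)$.

This proves the first claim. For the second, use $(1_h\otimes\capp)(D\otimes P(y))(1_h\otimes\cupp)$ instead. The same three computations give $0$, $-P(y_h)$ and $P(y_h)$.

Finally, take $P\ne0$ as in the first claim. Let $L^k\subset L_M(d)$ be spanned by the $\alpha\otimes x$ where $\alpha$ has at most $k$ dots. It is finite-dimensional and stable under $S_d$. Modulo $L^{k-1}$, it is spanned by vectors $y_1^{j_1}\cdots y_d^{j_d}D\otimes x$ with $D$ undotted and $\sum j_i=k$. By (\ref{slide}), $S_d$ permutes the exponents of such a vector modulo $L^{k-1}$. If $k>d\deg P$ we can therefore arrange that $j_1\ge\deg P$, and then the vector lies in $L^{k-1}$. So the $L^k$ stabilize.
\end{proof}

\begin{Lemma}\label{div}
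The function $\chi_I$ vanishes on words which begin with $i^{\lambda(i)+1}$ or end with $i^{\lambda'(i)+1}$. The numbers $m_I(\bk)$ are integers.
\end{Lemma}

\begin{proof}
Let $Z$ be the generalized eigenspace of a word whose $j$-th and $(j+1)$-st letters agree. Then $y_{j+1}-y_j-1$ is invertible on $Z$, so the cap at that position kills $Z$, and so does $e_j$. By (\ref{slide}), for $x\in Z$ we have
\[
y_js_jx=s_jy_{j+1}x-x,\qquad y_{j+1}s_jx=s_jy_jx+x.
\]
It follows that $s_jZ\subset Z$. The generalized eigenspace of $i_1^{k_1}\cdots i_N^{k_N}$ is thus a module over $H_{k_1}\otimes\cdots\otimes H_{k_N}$, and (H3) gives the integrality.

By Lemma \ref{ends}, $P_I(y_1)=0$ on $L_I$. So a word on which $\chi_I$ is non-zero can begin with $i$ only if $\lambda(i)=1$, and then $y_1=i$ on its generalized eigenspace. If the word began with $ii$, we would have $y_2=i+s_1$ on that space. This is impossible, since $i+s_1$ has eigenvalues $i\pm1$. The other end is treated in the same way.
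\end{proof}

The \emph{electrical relations} of \cite{LP} are the following relations in the free algebra spanned by words:
\begin{equation}\label{elec}
(ij)=(ji)\ \text{ if }|i-j|>1,\qquad (iij)+(jii)+2\,(i)=2\,(iji)\ \text{ if }|i-j|=1.
\end{equation}

\begin{Lemma}\label{serre}
Let $K$ be an $\cA$-module with all $K(d)$ finite-dimensional, and define its character as we did for $L_I$. Then the character vanishes on the two-sided ideal of the relations \eqref{elec}.
\end{Lemma}

\begin{proof}
Fix words $\bu,\bv$. In $K(|\bu|+d+|\bv|)$, take the subspace on which the first dots have generalized eigenvalues $\bu$ and the last ones $\bv$. As $d$ varies these form an $\cA$-module. So it suffices to check the relations (\ref{elec}) themselves, for all $K$.

We prove the second relation by induction on $\dim K(1)$. If $K(1)=0$, then $K(3)$ is an $H_3$-module and (H1) applies. Otherwise let $x\in K(1)$ be an eigenvector of $y$, with eigenvalue $a$. The submodule $K'$ generated by $x$ has $K'(1)=\C x$. It maps onto $L=L_{\C x}$, with a kernel which vanishes at the object $1$. Characters are additive, and the induction hypothesis applies to this kernel and to $K/K'$. It remains to treat $L$.

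By Lemma \ref{ends}, $y_1=y_3=a$ on $L(3)$. The vectors $x_+=(1\otimes\cupp)x$ and $x_-=(\cupp\otimes1)x$ are non-zero by the zigzag relations, and $y_2x_\pm=(a\pm1)x_\pm$ by (\ref{slide}). The three Brauer diagrams show that $L(3)$ is generated over $\C[y_1,y_2,y_3]$ by $x_+$, $x_-$ and $s_1x_+$. Since $y_2=a+s_1+e_1$ on $L(3)$, we have
\[
s_1x_+=x_+-e_1x_+=x_++x_-.
\]
So $L(3)$ has basis $x_\pm$, with eigenvalues $(a,a\pm1,a)$. Both sides of the relation therefore take the value $2$ if $i=a$, and $0$ otherwise.

The first relation follows by the same induction on $\dim K(0)$. This time $L$ extends the $H_0$-module $\C$, and $L(2)=0$ by Lemma \ref{ends}.
\end{proof}

\subsection{Second Step}

As in \cite{La,BGG}, consider $X_i=F_i+E_{i-1}\in\mathfrak{sl}_n$, with $E_0=0$. As $n\times n$ matrices, these satisfy $X_iX_j=0$ for $|i-j|\neq1$, and $X_iX_jX_i=X_i$ for $|i-j|=1$. In the latter case $[X_i,[X_i,X_j]]=-2X_i$. So the $X_i$ obey (\ref{elec}) in every representation.

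Put $x_i(t)=\exp(tX_i)$, which is the matrix $1+tX_i$. Multiplying out gives the identity of \cite{LP}: for $|i-j|=1$,
\begin{equation}\label{braid}
x_i(t)\,x_j(t')\,x_i(t'')=x_j(t't''/\Delta)\,x_i(\Delta)\,x_j(tt'/\Delta),\qquad\Delta=t+t''+tt't''.
\end{equation}
For a word $\bu$, let $X_\bu$ and $F_\bu$ be the corresponding products, and let $\bar\bu$ be the reversed word.

\begin{Lemma}\label{form}
There is a bilinear form on $V(\lambda)\times V(\lambda')$ such that
\[
\langle X_{\bar\bu}v_\lambda,X_\bv v_{\lambda'}\rangle=\chi_I(\bu\bv).
\]
It satisfies $\langle X_iv,v'\rangle=\langle v,X_iv'\rangle$, and it vanishes on pairs of weight vectors whose depths add up to less than $\ell$. If $\bu\bv$ has length $\ell$, then $\langle F_{\bar\bu}v_\lambda,F_\bv v_{\lambda'}\rangle=\chi_{M_I}(\bu\bv)$.
\end{Lemma}

\begin{proof}
Let $R$ be the span of all words, modulo the ideal of (\ref{elec}) and the words ending in some $i^{\lambda'(i)+1}$. Since $E_{i-1}$ commutes with $F_i$ and kills $v_{\lambda'}$, the rule $\bv\mapsto X_\bv v_{\lambda'}$ defines a map $R\to V(\lambda')$.

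The vector $X_\bv v_{\lambda'}$ equals $F_\bv v_{\lambda'}$ plus terms of smaller depth. Hence the words of length at most $d$ span the part of depth at most $d$, and the map is onto. On the other hand, the longest terms of (\ref{elec}) are the Serre relations. So the graded space of $R$ for the length filtration is a quotient of $U/\sum UF_i^{\lambda'(i)+1}=V(\lambda')$. Thus $R\cong V(\lambda')$.

The same applies to $\lambda$, and (\ref{elec}) is invariant under reversal. By Lemmas \ref{div} and \ref{serre}, the form is well defined. The adjointness is clear, and the last two statements hold because $\chi_I$ vanishes on words shorter than $\ell$.
\end{proof}

The $X_i$ act nilpotently, so only finitely many $m_I(\bk)$ are non-zero, and
\begin{equation}\label{Z}
Z(T):=\sum_\bk m_I(\bk)\,t^\bk=\big\langle v_\lambda,\ x_{i_1}(t_1)\cdots x_{i_N}(t_N)\,v_{\lambda'}\big\rangle .
\end{equation}
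Both sides of (\ref{formula}) are now subtraction-free expressions in the state and in $q$. So we may assume from here on that $\F=\R_{>0}$.

\begin{Lemma}\label{inv}
If $f$ solves \eqref{rec} with $q=1$, then $Z(T)$ does not depend on the reduced word.
\end{Lemma}

\begin{proof}
We show that the matrix in (\ref{Z}) does not change. This is clear for commutations. Consider a braid move $(i,i+1,i)\to(i+1,i,i+1)$ which replaces $Jb$ by $Jac$, and write $f_{ab}$ for $f(Jab)$, and so on. The three parameters before the move are
\[
t=\frac{f_\emptyset f_{ab}}{f_af_b},\qquad t'=\frac{f_bf_{abc}}{f_{ab}f_{bc}},\qquad t''=\frac{f_\emptyset f_{bc}}{f_bf_c}.
\]
Using (\ref{rec}) we find
\[
\frac{t't''}\Delta=\frac{f_af_{abc}}{f_{ab}f_{ac}},\qquad \Delta=\frac{f_\emptyset f_{ac}}{f_af_c},\qquad \frac{tt'}\Delta=\frac{f_cf_{abc}}{f_{ac}f_{bc}}.
\]
These are the parameters after the move, so (\ref{braid}) applies.
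\end{proof}

\subsection{Third Step}

Choose a reduced word for which $I$ is a vertex, say $I=w_r[|I|]$. Define $\bk^\circ$ by
\[
k^\circ_j=\lambda_{a_j}-\lambda_{b_j}\quad(j\le r),\qquad k^\circ_j=\nu_{a_j}-\nu_{b_j}\quad(j>r).
\]

\begin{Lemma}\label{mono}
For this word, $|\bk^\circ|=\ell$ and $Z(T)=t^{\bk^\circ}$.
\end{Lemma}

\begin{proof}
Put $v_0=v_\lambda$ and $v_j=F_{i_j}^{k^\circ_j}v_{j-1}/k^\circ_j!$ for $j\le r$. This is an extremal vector of weight $w_j^{-1}\lambda$. Let $D_j$ be its Demazure module. Recall that $D_j$ is generated from $v_j$ by the $E_i$, and that $D_j=\C[F_{i_j}]D_{j-1}$. We claim that
\[
x_{i_j}(t_j)\cdots x_{i_1}(t_1)v_\lambda=t_1^{k^\circ_1}\cdots t_j^{k^\circ_j}\,v_j+\text{(terms of $D_j$ of smaller depth)}.
\]
Indeed, let $i=i_j$ and write $x_i(t)=\exp(tF_i)\exp(tE_{i-1})$. The right factor preserves $D_{j-1}$ and the coefficient of $v_{j-1}$. The $i$-th root string of weights through $v_j$ has $v_{j-1}$ at its top, and only this top weight occurs in $D_{j-1}$. So under $\exp(tF_i)$ only $v_{j-1}$ contributes to the coefficient of $v_j$. The claim follows by induction.

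Apply the same argument to $x_{i_{r+1}}(t_{r+1})\cdots x_{i_N}(t_N)v_{\lambda'}$. The extremal vectors now have weights $-w_j^{-1}\nu$. The deepest term is $\prod_{j>r}t_j^{k^\circ_j}$ times an extremal vector $v'$ of weight $-w_r^{-1}\nu$.

The weights of $v_r$ and $v'$ add up to $w_r^{-1}1_I=\omega_{|I|}$. Their depths therefore add up to $\ell$, which means $|\bk^\circ|=\ell$. Move the first $r$ factors in (\ref{Z}) to the left argument. By Lemma \ref{form} only the two deepest terms can pair non-trivially, so
\[
Z(T)=\langle v_r,v'\rangle\, t^{\bk^\circ}=m_I(\bk^\circ)\,t^{\bk^\circ}
\]
as polynomials in $t_1,\dots,t_N$.

The vectors $F_{i_1}^{k_1}\cdots F_{i_N}^{k_N}v_{\lambda'}$ span $V(\lambda')$, which is the Demazure module of $w_\circ$. Since $\chi_{M_I}\ne0$, some $m_I(\bk)$ is non-zero, and so $m_I(\bk^\circ)\ne0$. Now strip the blocks $i_j^{k^\circ_j}$ from $\chi_{M_I}$, first for $j=1,\dots,r$ on the left and then for $j=N,\dots,r+1$ on the right. Each block is as long as possible, because one more $F_{i_j}$ kills the extremal vector. By (H2), each step replaces a simple character by $k^\circ_j!$ times another one. We end with the simple $H_0$-module $\C$, so $m_I(\bk^\circ)=1$.
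\end{proof}

It remains to identify this monomial. For $\gamma\in\Z^n$ put
\[
\Theta_j(\gamma)=\prod_{i=1}^n\Big(\frac{f(w_j[i])}{f(w_j[i-1])}\Big)^{\gamma_{w_j(i)}}.
\]
Then $\Theta_j(\gamma)=\Theta_{j-1}(\gamma)\,t_j^{\gamma_{a_j}-\gamma_{b_j}}$. We also have
\[
\Theta_r(\lambda-\nu)=\frac{f(I)}{f(\emptyset)},\qquad\Theta_0(\omega_i)=\frac{f([i])}{f(\emptyset)},\qquad\Theta_N(\omega_i)=\frac{f([n])}{f([n]\setminus[i])}.
\]
Hence, for any function $f$,
\begin{equation}\label{tele}
t^{\bk^\circ}=\frac{\Theta_r(\lambda)}{\Theta_0(\lambda)}\cdot\frac{\Theta_N(\nu)}{\Theta_r(\nu)}=\frac{f(I)}{c_I}.
\end{equation}
Together with Lemmas \ref{inv} and \ref{mono}, this proves (\ref{formula}) for $q=1$. The substitution (\ref{scale}) multiplies each $t_j$ by $q^{1/2}$, and by (\ref{tele}) it multiplies $f(I)/c_I$ by $q^{\ell/2}$. This gives (\ref{formula}) for all $q>0$, and for $q=0$ by continuity. Theorem \ref{main} is proved.\qed

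\section{The bounded recurrences}

We now return to the two recurrences of \cite{He}. For the subsets which occur in the prism, the sum (\ref{formula}) can be written as a sum over groves. The proof is direct and uses the local move of \cite{CS}. The boundary conditions are the tripods of Kenyon and Wilson \cite{KW}; see \cite{Ge} for a related comparison of electrical networks with (\ref{rec}).

\subsection{Groves}

Let $q=1$. Extend each $u=(u_1,u_2,u_3)\in\R^3$ to a sequence by $u_{i+3}=u_i+2n$, and put
\[
Y=\{u\in\R^3:\ u_{i+1}-u_i\le n\text{ for all }i\},\qquad \cL=Y\cap\Z^3,\qquad \sigma u=(u_0,u_1,u_2).
\]
For $u\in\cL$, each element of $[n]$ lies in one or two of the sets $B(u_1),B(u_2),B(u_3)$. Let $I(u)$ consist of those which lie in two. Clearly $I(\sigma u)=I(u)$. On the wall $u_{i+2}-u_{i+1}=n$ we have $I(u)=B(u_i)$. If $u$ is interior to $Y$, then the $u_i$ are exactly the local minima of $j\mapsto|I(u)\triangle B(j)|$. In that case $I(u)$ is not a boundary vertex, and it determines $u$ up to a power of $\sigma$.

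Fix an interior point $p\in\cL$ and a tiling $T$. The three \emph{marked} vertices $B(p_i)$ cut the boundary of $T$ into three \emph{sides}. Let $G$ be a choice of one diagonal in each rhombus. In each rhombus, draw the two segments parallel to that diagonal which join midpoints of adjacent edges. These segments form loops and $n$ arcs. We call $G$ a \emph{grove} if there are no loops and no arc has both ends on the same side. Put $\delta(J)=2$ at interior vertices, $\delta(J)=1$ at unmarked boundary vertices, and $\delta(J)=0$ at marked ones.

\begin{Proposition}\label{grove}
For every tiling $T$ and every solution $f$ of \eqref{rec},
\[
f(I(p))=\sum_{G\in\text{\rm groves on }T}\ \prod_{J\in T}f(J)^{\deg_G(J)-\delta(J)}.
\]
\end{Proposition}

The $i$-th \emph{margin} consists of the sets $J$ with
\[
B(p_i)\cap B(p_{i+1})\subset J\subset B(p_i)\cup B(p_{i+1}).
\]
Only $I(p)$ lies in all three margins. Put $h_i(J)=|J\triangle B(p_i)|$, so that $h_i+h_{i+1}$ is constant on the $i$-th margin. Call a rhombus \emph{frozen} if its four vertices lie in one margin.

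\begin{Lemma}\label{frozen}
In a rhombus of the $i$-th margin, every grove $G$ uses the diagonal on which $h_i$ is constant. If all rhombi at a vertex $J\ne I(p)$ are frozen, then $\deg_G(J)=\delta(J)$.
\end{Lemma}

\begin{proof}
There is a path of $p_{i+1}-p_i$ edges from $B(p_i)$ to $B(p_{i+1})$ which runs along two adjacent edges of the rhombus. Each of the $p_{i+1}-p_i$ arcs starting on the $i$-th side must meet this path. So the midpoints of its edges lie on distinct arcs, and this excludes the other diagonal.

For the second claim, choose $i$ so that $J$ lies in no margins other than the $(i-1)$-st and the $i$-th. In all rhombi at $J$, the chosen diagonal is then level for $h_i$. It passes through $J$ exactly when $h_i$ increases along one of the two edges at $J$ and decreases along the other. The edges along which $h_i$ increases are those pointing into a fixed half-plane. So this happens twice at an interior vertex, never at $B(p_i)$, and once at any other boundary vertex of these two margins. If $J$ is marked then $J=B(p_i)$, by the choice of $i$.
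\end{proof}

\begin{proof}[Proof of Proposition \ref{grove}]
We first check that a flip does not change the sum. Let $v$ and $v'$ be the values at the old and new inner vertices of the hexagon. Let $a_1,a_2,a_3$ be the values at the neighbors of the old one, and $a'_1,a_2',a'_3$ those at the opposite corners, so that $vv'=\sum a_ia'_i$. If no diagonal meets the inner vertex, there is a loop. The other seven choices give five patterns of arcs. Their total weights, including the factor $v^{-2}$, are
\[
v\,a'_1a'_2a'_3,\qquad a_ia'_ia_ja'_j\ \ (i<j),\qquad a_1a_2a_3\sum a_ia'_i/v=v'a_1a_2a_3,
\]
according as three, two or one diagonals meet the inner vertex. After the flip, the same five patterns occur with the same weights.

So we may assume that $I=I(p)$ is a vertex of $T$. Join it to each $B(p_i)$ by a shortest path $\gamma_i$. The sets $I\triangle B(p_i)$ are disjoint, so $\gamma_i\cup\gamma_{i+1}$ is a shortest path from $B(p_i)$ to $B(p_{i+1})$. The region between it and the $i$-th side lies in the $i$-th margin. Thus all rhombi are frozen, and there is at most one grove.

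With the diagonals of Lemma \ref{frozen}, the arcs in this region are the level curves of $h_i$. They run from the $i$-th side to $\gamma_i\cup\gamma_{i+1}$, and continue through a neighboring region to another side. So we do get a grove. Each region contributes one diagonal at $I$, and by Lemma \ref{frozen} the weight is $f(I)^{3-2}$.
\end{proof}

\subsection{The recurrence in a prism}

In the coordinates given by $u=(x,z,y+n)$, the region $Y$ is Henriques' prism $\{x\le y\le z\le x+n\}$, and $\sigma(x,y,z)=(y-n,z-n,x)$. Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the unit vectors and $\mathbf 1$ their sum. At an interior point, the \emph{bounded cube recurrence} reads
\[
f(u+\mathbf 1)f(u)=\sum_{i=1}^3f(u+\mathbf e_i)f(u+\mathbf 1-\mathbf e_i).
\]
If $u$ lies on just one wall, one keeps only the term whose two points lie in $Y$. If $u$ lies on an edge of the prism, then exactly one point $u+\mathbf e_i$ and one point $u+\mathbf 1-\mathbf e_j$ lie in $Y$, and the right hand side is the product of their values.

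A \emph{section} $S\subset Y$ is a union of unit lattice squares, and of half-squares cut off by the walls, which projects homeomorphically to the triangle $Y/\R\mathbf 1$. Its values determine $f$. No two points of $S$ differ by a vector with three positive coordinates. Given an interior point $p\in\cL$, the \emph{light cone} is
\[
\cC=\{u\in Y:\ p_{i-1}\le u_i\le p_i\text{ for all }i\},
\]
and $W$ is the closure of $S\cap(\mathring\cC\cup\{p,\sigma p\})$.

\begin{Lemma}\label{sec}
The map $u\mapsto I(u)$ sends the full squares of $S$ bijectively to the rhombi of a tiling $T$, and the interior vertices of $S$ bijectively to those of $T$. If $S$ meets $\cC$, then the squares outside $W$ go to frozen rhombi.
\end{Lemma}

\begin{proof}
Let $b(j)$ be the position of $B(j)$ relative to the center of the polygon, interpolated linearly to $j\in\R$. Then $I(u)$ sits at $\psi(u)=b(u_1)+b(u_2)+b(u_3)$.

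At the center of a full square spanned by $\mathbf e_i,\mathbf e_{i+1}$ we have $0<u_{i+1}-u_i<n$. So $\psi$ maps all full squares to rhombi with the same orientation. It collapses the half-squares. It maps $\partial Y$ to the boundary of the polygon, and $\partial S$ winds around once, as one sees on the homotopic triangle with corners $(x,y,z)=(0,0,0)$, $(0,0,n)$, $(0,n,n)$. A generic point of the polygon is therefore covered exactly once, and we get a tiling. For interior $u$ all coordinates of $u-\sigma u$ are positive, so $I$ is injective on the interior vertices of $S$.

Now let $u$ be the center of a full square outside $W$. Then $u_i\ge p_i$ or $u_i\le p_{i-1}$ for some $i$. Consider the first case. Since $S$ meets $\cC$, we cannot have $u_j>p_j$ for all $j$. Taking the first index $j+1>i$ with $u_{j+1}\le p_{j+1}$, we get
\[
p_j\le u_j\le u_{j+1}\le p_{j+1}.
\]
These inequalities persist at the four vertices, whose images thus lie in the $j$-th margin. The second case is the same, with $\sigma p$ in place of $p$.
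\end{proof}

A \emph{grove on $W$} is a choice of diagonals in the full squares of $W$ which, completed outside $W$ by the diagonals of Lemma \ref{frozen}, is a grove on $T$. Counting degrees in this completion, we put
\[
\mu(G)=\prod_{u\in W\cap\cL}f(u)^{\deg_G(u)-\epsilon(u)},
\]
where $\epsilon(u)=2$ for $u\in\mathring Y$ and $\epsilon(u)=0$ for $u\in\partial Y$. The following is the conjecture of \cite[Section 6]{He}, together with its corollary.

\begin{Theorem}\label{prism}
Let $f:\cL\to\F$ satisfy the bounded cube recurrence. Let $S$ be a section and $p\in\cL$ an interior point whose light cone meets $S$. Then
\[
f(p)=c\cdot\sum_{G\in\text{\rm groves on }W}\mu(G),
\]
where $c$ is the Laurent monomial in $f|_{\partial S}$ given by \eqref{c}. Moreover, there is a constant $\kappa$ such that $f(x,y,z)=\kappa\, f(y-n,z-n,x)$ on all of $\cL$.
\end{Theorem}

\begin{proof}
The wall rules say that on each wall $f$ is a product of two functions of one variable. By the rules on the edges $x=y=z$ and $y=z=x+n$, these can be normalized so that
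\[
f(x,x,z)=\alpha(x)\beta(z),\quad f(x,y,y)=\alpha(y)\beta(x),\quad f(x,y,x+n)=\alpha(x+n)\beta(y-n),
\]
with $\alpha(0)=1$. The rule on the third edge says that $\kappa=\alpha(j+n)/\alpha(j)$ is independent of $j$. Comparing the two expressions for $f$ on that edge gives $\beta(j+2n)=\kappa\beta(j)$.

Define $g$ by $g(j)=1$ for $0\le j<n$ and $g(j)g(j-n)=\alpha(j)$. Then $g(j+2n)=\kappa g(j)$. The boundary rules are monomial and involve only boundary points, so all values of $\alpha$, $\beta$ and $g$ are Laurent monomials in $f|_{\partial S}$.

Put $\Gamma(x,y,z)=g(x)g(y-n)g(z)$. The function $f/\Gamma$ still satisfies the interior rule. At a boundary point with $I(u)=B(j)$ it equals $\beta(j)/g(j)$, which depends only on $j$ modulo $2n$. By Lemma \ref{sec} it defines a state of $T$. Let $\hat f$ be the corresponding solution of (\ref{rec}).

At an interior point $u$, the three vectors $b(u_i+1)-b(u_i)$ positively span the plane. So $I(u)$ and $I(u+\mathbf 1)$ are the two inner vertices of a hexagon, and $\hat f\circ I$ satisfies the interior rule. It agrees with $f/\Gamma$ on $S$ and on $\partial Y$. Therefore
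\[
f(u)=\Gamma(u)\,\hat f(I(u))\qquad\text{for all }u\in\cL.
\]
Since $\Gamma(u)=\kappa\Gamma(\sigma u)$, the periodicity follows.

Now apply Proposition \ref{grove} to $\hat f$. By Lemmas \ref{frozen} and \ref{sec}, groves on $T$ are the same as groves on $W$. As $S$ meets $\cC$, it contains no point $\sigma^kp$ with $k\ne0,1$. So an interior vertex $u\notin W$ has $I(u)\ne I(p)$, and its exponent is zero by Lemma \ref{frozen}. We obtain the formula with
\begin{equation}\label{c}
c=\Gamma(p)\prod_{\substack{j\in\Z/2n\\ j\ne p_1,p_2,p_3}}\frac{g(j)}{\beta(j)}\ \prod_{u\in S\cap\cL}\Gamma(u)^{\epsilon(u)-\deg_G(u)}\prod_{u\in(\partial S\setminus W)\cap\cL}f(u)^{\deg_G(u)}.
\end{equation}
This does not depend on $G$. Indeed, $\Gamma$ has the same product over both diagonals of a square, and the last factor involves only frozen diagonals.
\end{proof}

\subsection{The recurrence in a box}

Let $q=0$ and $n=n_1+n_2$. The bounded octahedron recurrence lives on the integer points of $[0,n_1]\times[0,n_2]\times\R$ with $x+y+t$ even. In the interior it reads
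\[
f(x,y,t+1)f(x,y,t-1)=f(x+1,y,t)f(x-1,y,t)+f(x,y+1,t)f(x,y-1,t).
\]
On the boundary it reads $f(s,t+1)f(s,t-1)=f(s+1,t)f(s-1,t)$, where $s\in\Z/2n$ is the counterclockwise arclength from $(0,0)$. So on the boundary $f=\alpha(\frac{t-s}2)\beta(\frac{t+s}2)$, with $\alpha(j+n)=\kappa\alpha(j)$ and $\beta(j+n)=\kappa\beta(j)$ for some constant $\kappa$. Put
\[
z_1=\tfrac12(t-x-y),\quad z_2=z_1+x,\quad z_3=z_2+y,\quad z_4=z_3+n_1-x,
\]
and let $I(x,y,t)$ be the set $(z_1,z_2]\cup(z_3,z_4]$, reduced modulo $n$. The next statement is a version of Volkov's determinantal solution \cite{Vo}.

\begin{Proposition}
Every solution of the bounded octahedron recurrence has the form $f(x,y,t)=\beta(z_2)\beta(z_4)\,\hat f(I(x,y,t))$, where $\hat f$ solves \eqref{rec} with $q=0$.
\end{Proposition}

\begin{proof}
The function $f/\beta(z_2)\beta(z_4)$ satisfies the interior rule. At a boundary point with $I=(j,j+n_1]$ it equals $\alpha(j)/\beta(j+n_1)$, which depends only on $I$. On the section $z_1=0$ it thus prescribes values for the sets $[a]\cup(b,c]$ of size $n_1$.

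For $0\le a<b<c<n$, consider the relation (\ref{rec}) whose left hand side involves $[a]\cup(b,c]$ and $[a+1]\cup(b+1,c+1]$. If the first set has size less than $n_1$, use the relation to define its value, by decreasing size and then decreasing $b$. Otherwise use it to define the value of the second set, by increasing size and then increasing $b$. Sets of this shape which are neither prescribed nor so defined get the value $1$. The intervals $(b,c]$ are the vertices of a tiling, and the solution $\hat f$ with these values on the intervals takes all the values just assigned.

Over $\R_{>0}$, a solution of (\ref{rec}) is proportional to the flag minors of a matrix \cite{BFZ}. So in any semifield $\hat f$ satisfies the three-term Pl\"ucker relations. The relation for the elements $z_1+1,\dots,z_4+1$ is the interior rule for $\hat f\circ I$. The two sides of our identity agree on a section and on the boundary, hence everywhere.
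\end{proof}

Theorem \ref{main} thus applies to every value in the box, at every time. Passing from $(x,y,t)$ to $(n_1-x,n_2-y,t+n)$ replaces $(z_1,z_2,z_3,z_4)$ by $(z_3,z_4,z_1+n,z_2+n)$. This preserves $I$ and multiplies $f$ by $\kappa$, which is the periodicity theorem of \cite{He}.

\end{document}
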